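\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Th}{T_{\mathrm h}}
\newcommand{\hT}{\widehat T}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\tH}{\widetilde H}
\newcommand{\kd}{\mathcal D}
\newcommand{\ke}{\mathcal E}
\newcommand{\kk}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
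\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Hyper-Kummer structures and derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Shioda's problem on Kummer structures for hyper-Kummer sixfolds. Two projective sixfolds of generalized Kummer type have birational hyper-Kummer sixfolds exactly when the transcendental parts of their second homology lattices are Hodge isometric. The number of hyper-Kummer structures is finite but unbounded, and we compute it for the very general member of every polarized family. We also show that derived equivalent sixfolds of generalized Kummer type have isomorphic hyper-Kummer K3 surfaces and that, in contrast with the case of abelian surfaces, the converse is false.
\end{abstract}

\maketitle

\section{Introduction}

A hyper-K\"ahler sixfold $K$ is of \emph{$\Kum^3$-type} if it is a deformation of the generalized Kummer variety $K^3(A)$ of an abelian surface. Its automorphisms acting trivially on $H^2$ and $H^4$ form a group $G\cong(\ZZ/2\ZZ)^5$. Floccari \cite{Fl} discovered that blowing up the singular locus of $K/G$ gives a hyper-K\"ahler manifold $Y_K$ of $\mathrm{K3}^{[3]}$-type. Floccari and Fu \cite{FF} call $Y_K$ the \emph{hyper-Kummer sixfold} of $K$ and develop its theory in parallel with that of the Kummer surface $\Km(A)$. For projective $K$ the construction also produces a K3 surface $S_K$, the \emph{hyper-Kummer K3 surface} of $K$.

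Shioda asked how much of $A$ can be recovered from $\Km(A)$. After work of Gritsenko and Hulek \cite{GH}, the question was answered by Hosono, Lian, Oguiso and Yau \cite{HLOY}. Their answer has three parts.
\begin{itemize}
\item[(A)] {\it $\Km(A_1)\cong\Km(A_2)$ exactly when the transcendental lattices $T(A_1)$ and $T(A_2)$ are Hodge isometric.}
\item[(B)] {\it Finitely many abelian surfaces have a given Kummer surface. For a very general $(1,d)$-polarized surface their number is $2^{\omega(d)}$, where $\omega(d)$ is the number of primes dividing $d$.}
\item[(C)] {\it The conditions in {\rm (A)} are equivalent to $\Db(A_1)\cong\Db(A_2)$.}
\end{itemize}

Here we treat Shioda's problem for the hyper-Kummer construction. A sufficient condition is known: Floccari and Fu \cite[\S1.2]{FF} prove that $Y_{K_1}$ and $Y_{K_2}$ are birational when the full lattices $H^2(K_i,\ZZ)$ are Hodge isometric. One might expect the exact condition to be an isometry $T(K_1)\cong T(K_2)$, but this turns out to be neither necessary nor sufficient (Section \ref{subsec:examples}). The right lattice lives in homology. For a projective hyper-K\"ahler manifold $X$ put
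\[
\Th(X):=\{\gamma\in H_2(X,\ZZ)/\mathrm{torsion}\ :\ \gamma\cdot\ell=0\text{ for all }\ell\in\NS(X)\},
\]
with its Hodge structure and the rational-valued Beauville--Bogomolov form.

\begin{thm}\label{thm:torelli}
Let $K_1$ and $K_2$ be projective manifolds of $\Kum^3$-type. Then $Y_{K_1}$ and $Y_{K_2}$ are birational if and only if there is a Hodge isometry $\Th(K_1)\cong\Th(K_2)$.
\end{thm}

Let $\kk(K)$ be the set of bimeromorphic classes of manifolds $K'$ of $\Kum^3$-type with $Y_{K'}$ bimeromorphic to $Y_K$. We call its elements the \emph{hyper-Kummer structures} on $Y_K$. Proposition \ref{prop:cosets} describes $\kk(K)$ in lattice terms for every projective $K$, and leads to the following counterpart of (B).

\begin{thm}\label{thm:count}
The set $\kk(K)$ is finite for every projective $K$. Suppose that $\NS(K)=\ZZ\ell$ and that $\pm1$ are the only Hodge isometries of $\Th(K)$, as happens for the very general member of any polarized moduli space. Let $\delta\in\{1,2,4,8\}$ be the divisibility of $\ell$ in $H^2(K,\ZZ)$. Write $\ell^2=2d$ if $\delta=1$, and $\ell^2=8d$ otherwise. Then
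\[
|\kk(K)|=\begin{cases}
2^{\omega(d)}&\text{if }\delta=1,\\
16\cdot2^{\omega(d)}&\text{if }\delta=2\text{ and }d\text{ is even},\\
20\cdot2^{\omega(d)}&\text{if }\delta=2\text{ and }d\text{ is odd},\\
36\cdot2^{\omega(d)}&\text{if }\delta=4\text{ or }\delta=8.
\end{cases}
\]
In particular, the number of hyper-Kummer structures is unbounded.
\end{thm}

Both theorems are proved in Section \ref{sec:structures}. Section \ref{sec:derived} deals with (C), of which one direction survives.

\begin{thm}\label{thm:derived}
{\rm (i)} If $K_1$ and $K_2$ are projective manifolds of $\Kum^3$-type and $\Db(K_1)\cong\Db(K_2)$, then $S_{K_1}\cong S_{K_2}$.

{\rm (ii)} There are projective manifolds $K_1$ and $K_2$ of $\Kum^3$-type such that $S_{K_1}\cong S_{K_2}$, the sixfolds $Y_{K_1}$ and $Y_{K_2}$ are birational and $\Db([K_1/G])\cong\Db([K_2/G])$, while $\Db(K_1)\not\cong\Db(K_2)$.
\end{thm}

Our strategy for Theorem \ref{thm:torelli} is that of \cite{HLOY}: compare the lattices before and after taking the quotient, and use the large Picard number of the quotient to extend isometries. The use of a lattice invariant under derived monodromy in Theorem \ref{thm:derived} goes back to Taelman \cite{Ta} and Beckmann \cite{Be}, who applied it to $\mathrm{K3}^{[n]}$-type. In both proofs we identify the relevant lattice by classifying all monodromy invariant ones (Lemma \ref{lem:invariant}).

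\section{Hyper-K\"ahler sixfolds and their lattices}\label{sec:prelim}

We work over $\CC$. This section fixes the notation and states the results that we quote. For a lattice $M$ we view the dual $M^*$ inside $M_\QQ$, and for integral $M$ we write $A_M=M^*/M$ and $\disc M=|A_M|$. The \emph{divisibility} of a primitive vector $h\in M$ is the positive generator $\gamma$ of $(h,M)$. If $h^2\neq0$, then
\begin{equation}\label{eq:disc}
[M:h^\perp\oplus\ZZ h]=\frac{|h^2|}{\gamma},\qquad \disc(h^\perp)=\frac{|h^2|\,\disc M}{\gamma^2}.
\end{equation}
If $M$ is even, $a\in M$ is isotropic and $b\in a^\perp$, the \emph{Eichler transvection}
\[
E_{a,b}(x)=x+(x,a)b-(x,b)a-\tfrac12b^2(x,a)a
\]
is an isometry of $M$. It acts trivially on $A_M$ and lies in the identity component of $\OO(M_{\mathbb R})$.

\subsection{Lattices and Torelli theorems}\label{subsec:lattices}
The second cohomology of a manifold of $\Kum^3$-type is isometric to
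\[
\Lambda:=U^3\oplus\ZZ\xi,\qquad \xi^2=-8.
\]
We denote the standard basis of $U^3$ by $a_1,a_1',a_2,a_2',a_3,a_3'$. For any vector $a$ of this basis, $a'$ is the other basis vector in the same hyperbolic plane. For $m\in\{1,2,4,8\}$ put
\[
\Lambda_m:=U^3\oplus\ZZ\frac{\xi}{m}.
\]
Then $\Lambda_m^*=\Lambda_{8/m}$. These are all the lattices between $\Lambda$ and $\Lambda^*$, so each is preserved by $\OO(\Lambda)$. We set $e:=\xi/2$ and $\hL:=\Lambda_2\cong U^3\oplus\langle-2\rangle$. For $u\in U^3$ we have $(u+k\xi/8)^2\equiv-k^2/8\pmod{2\ZZ}$, and hence
\begin{equation}\label{eq:even}
\hL=\{x\in\Lambda^*:x^2\in2\ZZ\},\qquad \hL^*=\{x\in\Lambda^*:x^2\in\tfrac12\ZZ\}.
\end{equation}
The same congruence shows that every $g\in\OO(\Lambda)$ acts on $A_\Lambda$ by a sign $\chi(g)$.

Let $\OO^+(\Lambda)$ be the group of isometries preserving the orientation of positive definite three-spaces. By Markman \cite{Ma2} and Mongardi \cite{Mo}, the monodromy group on $H^2$ is
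\[
\Mon=\{g\in\OO^+(\Lambda):\det(g)\chi(g)=1\}.
\]
It contains all Eichler transvections of $\Lambda$ and the reflection in $\xi$. We put
\[
\Gamma:=\ker(\det\cdot\chi)=\{\pm1\}\cdot\Mon.
\]
Let $\Omega\subset\mathbb P(\Lambda_\CC)$ be the period domain. We use markings from one fixed component of the moduli space of marked manifolds. The surjectivity of the period map and the global Torelli theorem take the following form.

\begin{thm}[{\cite{Hu,Ve,Ma1}}]\label{thm:global}
{\rm (i)} The period map identifies the set of bimeromorphic classes of manifolds of $\Kum^3$-type with $\Gamma\backslash\Omega$.

{\rm (ii)} Two manifolds of $\mathrm{K3}^{[3]}$-type are bimeromorphic if and only if their second integral cohomology lattices are Hodge isometric.
\end{thm}

For a projective hyper-K\"ahler manifold $X$, let $T(X)=\NS(X)^\perp\subset H^2(X,\ZZ)$. Then $T(X)_\QQ$ is the smallest rational subspace whose complexification contains $H^{2,0}(X)$, and
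\[
\Th(X)=H^2(X,\ZZ)^*\cap T(X)_\QQ.
\]
For $K$ of $\Kum^3$-type, let $\widehat H^2(K)\supset H^2(K,\ZZ)$ be the overlattice corresponding to $\hL$, and put $\hT(K):=\widehat H^2(K)\cap T(K)_\QQ$. Thus
\[
T(K)\subset\hT(K)\subset\Th(K),
\]
and by \eqref{eq:even} the lattice $\hT(K)$ consists of the vectors of even square in $\Th(K)$.

\subsection{The hyper-Kummer construction}\label{subsec:hk}
The rational map $r\colon K\dashrightarrow Y_K$ induces a morphism of Hodge structures $r_*$ on $H^2$. Put $j:=r_*/16$. We write $M(2)$ for the lattice $M$ with its form doubled.

\begin{thm}[{\cite{Fl}, \cite[\S\S1.2--1.3]{FF}}]\label{thm:FF}
Let $K$ be a manifold of $\Kum^3$-type.

{\rm (i)} The map $j$ is a primitive embedding of Hodge lattices $\widehat H^2(K)(2)\hookrightarrow H^2(Y_K,\ZZ)$. The orthogonal complement of its image is the Kummer lattice $L$, which is negative definite with $\disc L=2^6$.

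{\rm (ii)} The construction deforms with $K$. In particular, $j$ commutes with parallel transport.

{\rm (iii)} If $K$ is projective, then $\Db(Y_K)\cong\Db([K/G])$, and $T(S_K)$ is Hodge isometric to $\hT(K)(2)$.
\end{thm}

The surface $S_K$ has Picard number at least $16$, so it is determined by its transcendental Hodge lattice \cite[Prop.~6.2]{Mu}. Therefore
\begin{equation}\label{eq:K3}
S_{K_1}\cong S_{K_2}\iff\hT(K_1)\text{ and }\hT(K_2)\text{ are Hodge isometric}.
\end{equation}
Birational projective manifolds of $\mathrm{K3}^{[n]}$-type are derived equivalent by Maulik, Shen, Yin and Zhang \cite{MSYZ}. Together with Theorem \ref{thm:FF}(iii), this gives
\begin{equation}\label{eq:stacks}
Y_{K_1}\text{ birational to }Y_{K_2}\ \Longrightarrow\ \Db([K_1/G])\cong\Db([K_2/G]).
\end{equation}

\subsection{Derived equivalences and cohomology}\label{subsec:taelman}
For $K$ of $\Kum^3$-type, let $\tH(K)=\QQ\alpha\oplus H^2(K,\QQ)\oplus\QQ\beta$. Here $\alpha$ and $\beta$ are isotropic classes of type $(1,1)$, orthogonal to $H^2$, with $(\alpha,\beta)=-1$. The Looijenga--Lunts--Verbitsky algebra $\mathfrak{so}(\tH(K))$ acts on $H^*(K,\QQ)$. Cup product with $\lambda\in H^2(K,\QQ)$ is the action of the element $n_\lambda$ given by
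\[
n_\lambda(\alpha)=\lambda,\qquad n_\lambda(\mu)=(\lambda,\mu)\beta\quad(\mu\in H^2),\qquad n_\lambda(\beta)=0.
\]
The subalgebra $\SH(K)$ generated by $H^2(K,\QQ)$ is identified, as a module, with the kernel of the contraction $\Sym^3\tH(K)\to\tH(K)$, by sending $1$ to $\alpha^3/6$. Finally, let $N(K)\subset H^{2*}(K,\QQ)$ be the full lattice of Mukai vectors $\mathrm{ch}(E)\sqrt{\mathrm{td}_K}$ of classes $E$ in topological K-theory.

We call an isometry $\phi\colon\tH(K_1)\to\tH(K_2)$ \emph{admissible} if there is an isomorphism $F\colon H^{2*}(K_1,\QQ)\to H^{2*}(K_2,\QQ)$ with the following properties:
\begin{itemize}
\item[(a)] $F(N(K_1))=N(K_2)$;
\item[(b)] $F$ carries the action of each $n\in\mathfrak{so}(\tH(K_1))$ to that of $\phi n\phi^{-1}$;
\item[(c)] $F$ restricts to $\Sym^3\phi$ on $\SH(K_1)$.
\end{itemize}
Composites and inverses of admissible isometries are admissible. A parallel transport operator on $H^2$, extended by the identity on $\alpha$ and $\beta$, is admissible: take for $F$ the parallel transport on the even cohomology.

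\begin{thm}[{\cite[\S\S3--5]{Ta}}]\label{thm:taelman}
An equivalence $\Db(K_1)\cong\Db(K_2)$ between projective manifolds of $\Kum^3$-type induces an admissible Hodge isometry $\tH(K_1)\to\tH(K_2)$.
\end{thm}

Here $F$ is the cohomological Fourier--Mukai transform, and (a) holds because the kernel acts on topological K-theory. No sign is needed in (c), since half the dimension is odd.

\section{Hyper-Kummer structures}\label{sec:structures}

In Section \ref{subsec:invariant} we show that the hyper-Kummer construction preserves the lattice $\Th$ up to scaling. Theorem \ref{thm:torelli} is deduced in Section \ref{subsec:proof1}, and the counting is done in Section \ref{subsec:count}.

\subsection{Monodromy invariant lattices}\label{subsec:invariant}

\begin{lem}\label{lem:invariant}
{\rm (i)} A full lattice $W\subset\Lambda_\QQ$ preserved by $\Mon$ equals $s\Lambda_m$ for some $s\in\QQ_{>0}$ and $m\in\{1,2,4,8\}$.

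{\rm (ii)} If $x\in\Lambda_\QQ$ satisfies $gx-x\in\Lambda$ for all $g\in\Mon$, then $x\in\hL$.
\end{lem}

\begin{proof}
Let $a,b,c$ be basis vectors from three different hyperbolic planes. Then
\[
(E_{b',c}-1)(E_{a,b}-1)(x)=(x,a)c.
\]
Composing two such operators, we also obtain $x\mapsto(x,a)c$ for $a$ and $c$ in the same plane. Hence every endomorphism of $U^3$, extended by zero on $\xi$, is an integral combination of nonempty products of operators $g-1$ with $g\in\Mon$.

It follows that in (i) we have $W=sU^3\oplus(W\cap\QQ\xi)$ for some $s$. After rescaling, $W=U^3\oplus\ZZ t\xi$ with $t>0$. From
\[
E_{a,\xi}(a')=a'+\xi+4a,\qquad E_{a,\xi}(t\xi)=t\xi+8ta
\]
we get $1/t\in\ZZ$ and $8t\in\ZZ$. This proves (i).

For (ii), write $x=u+t\xi$ with $u\in U^3_\QQ$. The first paragraph, applied to the projection onto $U^3_\QQ$, gives $u\in U^3$. The reflection in $\xi$ gives $2t\in\ZZ$.
\end{proof}

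\begin{prop}\label{prop:homology}
For every manifold $K$ of $\Kum^3$-type,
\[
H^2(Y_K,\ZZ)^*\cap j\big(H^2(K,\QQ)\big)=j\big(H^2(K,\ZZ)^*\big).
\]
If $K$ is projective, $j$ therefore restricts to a Hodge isometry $\Th(K)(2)\cong\Th(Y_K)$.
\end{prop}

\begin{proof}
Choose a marking of $K$, write $H=H^2(Y_K,\ZZ)$, and put $W:=j^{-1}(H^*)\subset\Lambda_\QQ$. We have $\disc H=4$, $\disc j(\hL)=2^8$ and $\disc L=2^6$. So $j(\hL)\oplus L$ has index $2^6$ in $H$, and $j(\hL)$ has index $2^6$ in the orthogonal projection of $H$ to $j(\Lambda_\QQ)$. The dual of this projection is $j(W)$. Hence $j(W)$ has index $2^6$ in $j(\hL)^*$, and
\[
[W:\hL]=4.
\]
By Theorem \ref{thm:FF}(ii), $W$ is preserved by $\Mon$. Lemma \ref{lem:invariant} gives $W=s\Lambda_m$, and the value of the index gives $s^7=m/8$. As $s$ is rational, $m=8$ and $s=1$. Thus $W=\Lambda^*$.

Since $j$ maps $H^{2,0}(K)$ onto $H^{2,0}(Y_K)$, it maps $T(K)_\QQ$ onto $T(Y_K)_\QQ$. The last assertion follows.
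\end{proof}

\subsection{Proof of Theorem \ref{thm:torelli}}\label{subsec:proof1}
Write $Y_i=Y_{K_i}$ and $H_i=H^2(Y_i,\ZZ)$. A birational map between $Y_1$ and $Y_2$ induces a Hodge isometry $H_1\cong H_2$, hence one between $\Th(Y_1)$ and $\Th(Y_2)$. Proposition \ref{prop:homology} then gives a Hodge isometry $\Th(K_1)\cong\Th(K_2)$.

Conversely, by the same proposition we may start from a Hodge isometry $f\colon\Th(Y_1)\to\Th(Y_2)$. The group $A_{H_i}$ is cyclic of order $4$, with a generator of square $-1/4$. So there is a surjection $c_i\colon H_i^*\to\ZZ/4\ZZ$ with kernel $H_i$ such that
\[
x^2\equiv-c_i(x)^2/4\pmod{2\ZZ}.
\]
In particular, $c_i(x)=0$ if and only if $x^2$ is an even integer. The homomorphisms $c_1$ and $c_2\circ f$ from $\Th(Y_1)$ to $\ZZ/4\ZZ$ thus have the same kernel, so they agree up to sign. Replacing $c_2$ by $-c_2$ if necessary, we assume that they are equal.

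Take a new vector $v$ with $v^2=4$, and set
\[
\widetilde H_i:=\Big\{x+\frac k4v\ :\ x\in H_i^*,\ k\in\ZZ,\ k\equiv c_i(x)\bmod4\Big\}\subset H_{i,\QQ}\oplus\QQ v.
\]
This is an even unimodular lattice of signature $(4,20)$, in which $v^\perp=H_i$. The elements with $x\in\Th(Y_i)$ form a primitive sublattice $P_i$ of signature $(3,q)$ with $q\le4$. Because $c_2\circ f=c_1$, the map $f$ extends to an isometry $P_1\to P_2$ fixing $v$.

The complement of $P_i$ in $\widetilde H_i$ is indefinite, of rank at least $17\ge\mathrm{rk}\,P_i+2$. Under these conditions a primitive embedding into an even unimodular lattice is unique up to isometry \cite[Thm.~1.14.4]{Ni}. So our isometry extends to $\widetilde H_1\to\widetilde H_2$. Its restriction to $v^\perp$ is an isometry $H_1\to H_2$ which agrees with $f$ on $T(Y_1)$, and is therefore a Hodge isometry. By Theorem \ref{thm:global}(ii), $Y_1$ and $Y_2$ are birational.\qed

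\subsection{The number of hyper-Kummer structures}\label{subsec:count}
Fix a marked projective $K$, and abbreviate $T_\QQ=T(K)_\QQ$, $\hT=\hT(K)$ and $\Th=\Th(K)$. Let $\Emb$ be the set of primitive isometric embeddings $\Th\hookrightarrow\Lambda^*$, and let $\OO_{\rm Hdg}(\Th)$ be the group of Hodge isometries of $\Th$.

\begin{prop}\label{prop:cosets}
There is a bijection
\[
\kk(K)\cong\Gamma\backslash\Emb/\OO_{\rm Hdg}(\Th),
\]
and this set is finite.
\end{prop}

\begin{proof}
If $Y_{K'}$ is bimeromorphic to $Y_K$, then $\NS(Y_{K'})$ contains a class of positive square. So does $\NS(K')$, because $L$ is negative definite. Hence $K'$ is projective \cite{Hu}, and Theorem \ref{thm:torelli} applies to it.

An embedding $\iota\in\Emb$ defines the period $\iota(H^{2,0}(K))\in\Omega$, whose homological transcendental lattice is $\iota(\Th)$. By Theorem \ref{thm:torelli}, these are exactly the periods of the members of $\kk(K)$. Two embeddings define the same period if and only if they differ by an element of $\OO_{\rm Hdg}(\Th)$. The bijection now follows from Theorem \ref{thm:global}(i).

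By \eqref{eq:even}, each $\iota$ restricts to a primitive embedding $\hT\hookrightarrow\hL$, which determines it. Such embeddings form finitely many orbits under $\OO(\hL)$ by \cite[Prop.~1.15.1]{Ni}, and $\Gamma$ has finite index in $\OO(\hL)$.
\end{proof}

We will also need to know how $\Lambda^*$ can be rebuilt from $\hL$. An even lattice $M$ of signature $(3,4)$ with $\disc M=2$ is isometric to $\hL$: the signature determines its discriminant form, and \cite[Cor.~1.13.3]{Ni} applies. For such an $M$ put
\[
\ke(M):=\{x\in M:\ x/2\in M^*\setminus M,\ x^2\equiv-2\bmod16\}/4M.
\]
If $D$ is a lattice isometric to $\Lambda^*$, we call the sublattice of vectors of even square the \emph{even part} of $D$.

\begin{lem}\label{lem:36}
The set $\ke(\hL)$ consists of the $72$ classes $\pm e+2y$, where $y\in U^3/2U^3$ and $y^2\equiv0\bmod4$. For $M\cong\hL$, the lattices $D\subset M_\QQ$ isometric to $\Lambda^*$ with even part $M$ are the $36$ lattices $M+\ZZ x/4$ with $x\in\ke(M)/\pm1$.
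\end{lem}

\begin{proof}
The condition on $x/2$ means that $x=ke+2y$ with $k$ odd and $y\in U^3$. Then $x^2\equiv-2+4y^2\pmod{16}$. The quadratic form $y^2/2$ on $U^3/2U^3$ has $36$ zeros, which proves the first claim.

Each zero lifts to an isotropic $y\in U^3$: take coordinates $0$ and $1$, and change one sign if $y^2=4$. Since $E_{y,e}(e)=e+2y$, the group $\OO(\hL)$ is transitive on $\ke(\hL)$. As $\Lambda^*=\hL+\ZZ e/4$, every $M+\ZZ x/4$ with $x\in\ke(M)$ is isometric to $\Lambda^*$ and has even part $M$. Conversely, an isometry $\Lambda^*\to D$ maps $\hL$ to the even part $M$ of $D$, and $e$ to an element of $\ke(M)$. Finally, $D/M\cong\ZZ/4\ZZ$ has two generators, so $D$ determines $x$ up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Finiteness is part of Proposition \ref{prop:cosets}. Assume now that $\NS(K)=\ZZ\ell$ and $\OO_{\rm Hdg}(\Th)=\{\pm1\}$. The second condition holds for a very general period orthogonal to $\ell$, as such a period is not an eigenvector of any rational isometry of $\ell^\perp$ other than $\pm1$.

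\smallskip
\emph{Step 1: numerical invariants.} Let $h$ generate $\hL\cap\QQ\ell$, and let $\gamma\in\{1,2\}$ be its divisibility in $\hL$. Writing $\ell$ in the decomposition $U^3\oplus\ZZ\xi$, we find
\[
\begin{array}{c|ccc}
\delta&1&2&4\text{ or }8\\\hline
h&\ell&\ell/2&\ell/2\\
\gamma&1&1&2
\end{array}
\]
In all cases $h^2=2d$.

Put $V=\Lambda_\QQ=T_\QQ\oplus\QQ h$. Let $\kd$ be the set of lattices $D\subset V$ which are isometric to $\Lambda^*$ and satisfy $D\cap T_\QQ=\Th$. If $M$ is the even part of $D\in\kd$, then $M\cap T_\QQ=\hT$. Let $h_M$ generate $M\cap\QQ h$, and let $\gamma_M$ be its divisibility in $M$. If $\gamma_M=1$, then \eqref{eq:disc} gives $\disc\hT=2h_M^2$, which is even. If $\gamma_M=2$, then $h_M$ has the form $ke+2y$ with $k$ odd under an isometry $M\cong\hL$. In that case
\begin{equation}\label{eq:six}
h_M^2\equiv6\pmod8,
\end{equation}
and $\disc\hT=h_M^2/2$ is odd. So $\gamma_M$ and $h_M^2$ depend only on $\hT$. Since $\Lambda^*\in\kd$, we conclude that $\gamma_M=\gamma$ and $h_M=\pm h$.

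\smallskip
\emph{Step 2: $|\kk(K)|=|\kd|$.} Let $\Gamma_0\subset\OO(\Lambda)$ be the subgroup where $\det=\chi=1$, so that $\Gamma=\{\pm1\}\times\Gamma_0$. Consider pairs $(D,\varepsilon)$, where $D\subset V$ is isometric to $\Lambda^*$ and $\varepsilon$ generates $D$ modulo its even part. The map $(\det,\chi)\colon\OO(\Lambda)\to\{\pm1\}^2$ is onto, so $\SO(V)$ is transitive on these pairs. The stabilizer of $(\Lambda^*,e/4)$ is $\Gamma_0$.

By Witt's theorem, every $\iota\in\Emb$ extends to a unique $g\in\SO(V)$. The elements obtained are those with $g^{-1}\Lambda^*\in\kd$. Hence $\Gamma_0\backslash\Emb$ is in bijection with the $2|\kd|$ pairs $(D,\varepsilon)$ with $D\in\kd$. Since $\dim T_\QQ=6$, replacing $\iota$ by $-\iota$ corresponds to applying $s:=(-1_{T_\QQ})\oplus1_{\QQ h}$. By Proposition \ref{prop:cosets}, it remains to show that $s$ fixes no pair.

Suppose that $s$ fixes $(D,x/4)$, with $M$ the even part of $D$ and $x$ representing a class in $\ke(M)$. If $x_T$ is the component of $x$ in $T_\QQ$, then $2x_T=x-sx\in4M$. So $x-x_T$ is a multiple of $h$ congruent to $x$ modulo $2M$, and this forces $\gamma=2$. On the other hand $-s$ is the reflection in $h$, and it preserves $M$. Hence $h^2$ divides $2\gamma=4$, contradicting \eqref{eq:six}.

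\smallskip
\emph{Step 3: the case $\delta\in\{4,8\}$.} Here $\gamma=2$, and $\disc\hT=d$ is odd. The even part $M$ of a member of $\kd$ is an even overlattice of $\hT\oplus\ZZ h$ of index $d$, in which both summands are primitive. By \cite[Prop.~1.5.1]{Ni}, such overlattices correspond to anti-isometries from $A_{\hT}$ onto the subgroup of order $d$ of $A_{\ZZ h}$. One exists, coming from $\hL$. So their number is
\[
|\{u\in\ZZ/d\ZZ:u^2=1\}|=2^{\omega(d)}.
\]
Each of these overlattices $M$ is isometric to $\hL$.

Let $D$ be any of the $36$ lattices of Lemma \ref{lem:36} with even part $M$. Then $(D\cap T_\QQ)/\hT$ is a subgroup of $D/M\cong\ZZ/4\ZZ$. If it were nonzero, its element of order two would lie in $(M^*\cap T_\QQ)/\hT\subset A_{\hT}$, a group of odd order. Thus $D\cap T_\QQ=\hT$. Taking $D=\Lambda^*$, we see that $\Th=\hT$. So all these lattices belong to $\kd$, and $|\kd|=36\cdot2^{\omega(d)}$.

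\smallskip
\emph{Step 4: the case $\delta\in\{1,2\}$.} Here $\gamma=1$ and $\disc\hT=4d$. The even part $M$ of $D\in\kd$ is given by an anti-isometric embedding $\psi\colon A_{\ZZ h}\hookrightarrow A_{\hT}$. The orthogonal complement of the image of $\psi$ is $(M^*\cap T_\QQ)/\hT$, and it has order two. By \eqref{eq:even},
\begin{equation}\label{eq:Tprime}
M^*\cap T_\QQ=T':=\{x\in\Th:x^2\in\tfrac12\ZZ\}.
\end{equation}
So the image of $\psi$ must be $(T'/\hT)^\perp$. The number of embeddings with this image is
\[
|\{u\in\ZZ/2d\ZZ:u^2\equiv1\bmod4d\}|=2^{\omega(d)}.
\]
Fix one of the resulting lattices $M$. It is isometric to $\hL$, it satisfies \eqref{eq:Tprime}, and $(M,h)=\ZZ$. For every $D$ as in Lemma \ref{lem:36} with even part $M$,
\begin{equation}\label{eq:index}
[D\cap T_\QQ:\hT]\cdot[(D,h):\ZZ]=[D:M]=4.
\end{equation}
As $\ell$ is primitive in $\Lambda$, we have $(\Lambda^*,\ell)=\ZZ$. Applying \eqref{eq:index} to $\Lambda^*$ therefore gives $[\Th:\hT]=4/\delta$.

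Let $\delta=1$. Then $\Th=\hT+\ZZ x/4$ for some $x\in\hT$ with $x\equiv e\bmod4\hL$. We have $x^2\equiv-2\bmod16$ and $x/2\in T'\setminus\hT$, so $x$ defines a class in $\ke(M)$. Hence $M+\Th=M+\ZZ x/4$ belongs to $\kd$. It is the only member of $\kd$ with even part $M$, since any such member contains both $M$ and $\Th$. So $|\kd|=2^{\omega(d)}$.

Let $\delta=2$. Then $\Th=T'$. By \eqref{eq:Tprime} and \eqref{eq:index}, the lattice $M+\ZZ x/4$ with $x\in\ke(M)$ belongs to $\kd$ if and only if $(x,h)\notin4\ZZ$. By Eichler's criterion \cite[Prop.~3.3]{GHS}, primitive vectors of $\hL$ of divisibility one and given square form a single orbit. We may thus identify $M$ with $\hL$ so that $h=a_1+da_1'$. We must count the $y\in U^3/2U^3$ with $y^2/2$ even and $(y,h)$ odd.

Write $y=ua_1+wa_1'+z$ with $z\in U^2/2U^2$. The conditions are
\[
z^2/2\equiv uw,\qquad du+w\equiv1\pmod2.
\]
On $U^2/2U^2$ the form $z^2/2$ takes the value $0$ ten times and the value $1$ six times. For even $d$ we have $(u,w)=(0,1)$ or $(1,1)$, giving $16$ solutions. For odd $d$ we have $(u,w)=(0,1)$ or $(1,0)$, giving $20$ solutions. Multiplying by the number of lattices $M$ completes the formula.

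\smallskip
Finally, the vector $\ell=a_1+da_1'$ shows that every $d\ge1$ occurs with $\delta=1$. So $|\kk(K)|$ is unbounded.
\end{proof}

\section{Derived categories of sixfolds of Kummer type}\label{sec:derived}

Theorem \ref{thm:taelman} provides only a rational isometry. In Section \ref{subsec:integral} we prove two integrality statements about it. They give the two parts of Theorem \ref{thm:derived} in Section \ref{subsec:proof3}. Section \ref{subsec:examples} contains applications and examples.

\subsection{Integrality of admissible isometries}\label{subsec:integral}

\begin{prop}\label{prop:That}
Let $K_1$ and $K_2$ be projective of $\Kum^3$-type. Every admissible Hodge isometry $\phi\colon\tH(K_1)\to\tH(K_2)$ maps $\hT(K_1)$ onto $\hT(K_2)$.
\end{prop}

\begin{proof}
Using a marking of $K_1$ and parallel transport to $K_2$, identify both spaces with $\tH:=\QQ\alpha\oplus\Lambda_\QQ\oplus\QQ\beta$. The group $\Delta$ of admissible isometries of $\tH$ then contains $\phi$ and $\Mon$. By (a) and (c), it preserves the full lattice $N(K_1)\cap\SH(K_1)$ of $\SH(K_1)$. The space $\SH(K_1)$ of harmonic cubics is a faithful representation of the algebraic group $\OO(\tH)$. So $\Delta$ is contained in an arithmetic subgroup, and it preserves a full lattice $R\subset\tH$.

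By Lemma \ref{lem:invariant}(i), we can rescale $R$ so that $R\cap\Lambda_\QQ=\Lambda_m$. We claim that $R$ can be chosen with $m\ge2$. Suppose that $m=1$, and let $P$ be the orthogonal projection of $R$ to $\Lambda_\QQ$. The group $\Mon$ fixes $\alpha$ and $\beta$, so $gx-x\in R\cap\Lambda_\QQ=\Lambda$ for all $x\in P$ and $g\in\Mon$. Lemma \ref{lem:invariant}(ii) gives $\Lambda\subset P\subset\hL$. The dual lattice $R^*$ is also preserved by $\Delta$, and $R^*\cap\Lambda_\QQ=P^*$ is $\Lambda_8$ or $\Lambda_4$. Replacing $R$ by $R^*$ proves the claim.

As a Hodge isometry, $\phi$ maps $T(K_1)_\QQ$ onto $T(K_2)_\QQ$. Since it preserves $R$, it maps $\Lambda_m\cap T(K_1)_\QQ$ onto $\Lambda_m\cap T(K_2)_\QQ$. For $m\ge2$, the vectors of even square in these lattices form $\hT(K_1)$ and $\hT(K_2)$, by \eqref{eq:even}.
\end{proof}

\begin{lem}\label{lem:levi}
An admissible isometry $g$ of $\tH(K)$ which fixes $\alpha$ and $\beta$ preserves $H^2(K,\ZZ)$.
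\end{lem}

\begin{proof}
Let $F$ be an isomorphism as in the definition of admissibility, and let $\lambda\in H^2(K,\ZZ)$. Multiplication by $\exp(\lambda)$ preserves $N(K)$, as it is the tensor product with a topological line bundle. We have $gn_\lambda g^{-1}=n_{g\lambda}$. So by (a) and (b), multiplication by $\exp(g\lambda)$ also preserves $N(K)$. In particular $\exp(g\lambda)\sqrt{\mathrm{td}_K}\in N(K)$. Thus $\exp(g\lambda)$ is a Chern character, and $g\lambda$ is a first Chern class, hence integral. The same argument applies to $g^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:derived}}\label{subsec:proof3}
Part (i) follows from Theorem \ref{thm:taelman}, Proposition \ref{prop:That} and \eqref{eq:K3}.

For (ii), let $K_1$ have a very general period orthogonal to
\[
\ell=8(a_1+a_1')+3\xi.
\]
Then $\ell^2=56$, $\delta=8$ and $d=7$. By \eqref{eq:disc}, both $T(K_1)$ and $\hT(K_1)$ have discriminant $7$. Hence
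\[
T:=T(K_1)=\hT(K_1)=U^2\oplus B,
\]
where $U^2$ is spanned by $a_2,a_2',a_3,a_3'$ and $B$ has rank two.

We use the notation of the proof of Theorem \ref{thm:count}, so $h=\ell/2$. Choose $x\in\ke(\hL)$ with $x\not\equiv\pm h\bmod4\hL$. By Step 3, the lattice $D=\hL+\ZZ x/4$ belongs to $\kd$. It therefore gives a member $K_2$ of $\kk(K_1)$ with $H^2(K_2,\ZZ)$ Hodge isometric to $D^*$. The sixfolds $Y_{K_1}$ and $Y_{K_2}$ are birational, so \eqref{eq:stacks} applies. Also $\hT(K_2)\cong\hT(K_1)$, so $S_{K_1}\cong S_{K_2}$.

Since $\disc\hT(K_2)$ is odd, Step 1 shows that $\NS(K_2)$ is generated by $2h$, with divisibility $4$ or $8$. Divisibility $8$ would mean that $h/4\in D$, which our choice of $x$ excludes. Hence $\disc T(K_2)=28$, and $T(K_2)$ has index two in $\hT(K_2)$.

Suppose that $\Db(K_1)\cong\Db(K_2)$, and let $\phi$ be the induced admissible Hodge isometry. By Proposition \ref{prop:That}, the lattice $T_0:=\phi^{-1}(T(K_2))$ has index two in $T$. Let $E=E_{a,b}$ be a transvection with $a,b\in T$. It lies in $\Mon$, and it is the identity on the orthogonal complement of $T$ in $\tH(K_1)$. So $\phi E\phi^{-1}$ is admissible, and it is the identity on the orthogonal complement of $T(K_2)$, which contains $\alpha$ and $\beta$. By Lemma \ref{lem:levi} it preserves $H^2(K_2,\ZZ)$, and therefore $T(K_2)$. Thus $E$ preserves $T_0$. As $T/T_0$ has order two,
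\[
(E_{a,b}-1)T\subset T_0.
\]

Take for $a$ and $b$ basis vectors in different planes of $U^2$. Then $(E_{a,b}-1)(a')=b$, so $U^2\subset T_0$. Next take $a=a_2$ and $b\in B$. Then $(E_{a,b}-1)(a')=b-\frac12b^2a$, so $B\subset T_0$. Hence $T_0=T$, a contradiction.\qed

\subsection{Applications and examples}\label{subsec:examples}
In two situations, Theorem \ref{thm:derived}(i) extends from the K3 surfaces to the sixfolds.

\begin{cor}\label{cor:sixfolds}
Let $K_1$ and $K_2$ be derived equivalent projective manifolds of $\Kum^3$-type. Assume that $\disc\hT(K_1)$ is odd, or that $K_i=K^3(A_i)$ for abelian surfaces $A_1$ and $A_2$. Then $Y_{K_1}$ and $Y_{K_2}$ are birational, and $\Db([K_1/G])\cong\Db([K_2/G])$.
\end{cor}

\begin{proof}
Proposition \ref{prop:That} gives a Hodge isometry $\hT(K_1)\cong\hT(K_2)$. By Theorem \ref{thm:torelli} and \eqref{eq:stacks}, it suffices to show that $\Th(K_i)=\hT(K_i)$. For odd discriminant this is the argument at the end of Step 3 of the proof of Theorem \ref{thm:count}, which does not use the Picard number. For $K^3(A_i)$, it follows from the decomposition $H^2(K^3(A_i),\ZZ)=H^2(A_i,\ZZ)\oplus\ZZ\xi$, in which $\xi$ is algebraic.
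\end{proof}

The first hypothesis holds for every $K_1$ of Picard number one with $\delta=4$ or $\delta=8$. We do not know whether the corollary remains true with no hypothesis.

We finish by showing that $\Th$ cannot be replaced by $T$ or by $\hT$ in Theorem \ref{thm:torelli}. The pair of Section \ref{subsec:proof3} has birational hyper-Kummer sixfolds, and transcendental lattices of discriminants $7$ and $28$. So an isometry $T(K_1)\cong T(K_2)$ is not necessary.

To see that neither lattice gives a sufficient condition, take $\ell=a_1+da_1'$ and $k=a_1-da_1'$. For a very general period $\sigma$ orthogonal to $\ell$ we have
\[
T=U^2\oplus\ZZ k\oplus\ZZ\xi,\qquad
\hT=U^2\oplus\ZZ k\oplus\ZZ\frac\xi2,\qquad
\Th=U^2\oplus\ZZ k\oplus\ZZ\frac\xi8.
\]
Given $g\in\OO(T_\QQ)$, let $K_1$ and $K_2$ have periods $\sigma$ and $g\sigma$. The only Hodge isometries $T(K_1)_\QQ\to T(K_2)_\QQ$ are $\pm g$.

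For $d=4$, let $g$ fix $U^2$ and exchange $k$ with $\xi$. It preserves $T$, but neither $\hT$ nor $\Th$. So $T(K_1)$ and $T(K_2)$ are Hodge isometric, although $Y_{K_1}$ and $Y_{K_2}$ are not birational. By Proposition \ref{prop:That}, $K_1$ and $K_2$ are not derived equivalent either.

For $d=1$, let $g$ fix $U^2$ and exchange $k$ with $\xi/2$. It preserves $\hT$ but not $\Th$. So $S_{K_1}\cong S_{K_2}$, although $Y_{K_1}$ and $Y_{K_2}$ are not birational.

\end{document}
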